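\documentclass{article}

\usepackage{indentfirst}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\def\co{\colon\thinspace}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\Mhat}{\widehat{\mathcal M}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Homological actions and surface decompositions:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ni proved that the action of $H_1(M,\partial M)$ on $SFH(M,\gamma)$ is compatible with Juh\'asz's decomposition formula. We give a shorter proof, in which a cycle on the Heegaard surface is replaced by its full preimage in the decomposed diagram. This does not change the way the cycle crosses the $\alpha$--curves, and these crossings determine both its homology class and its action.
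\end{abstract}

\section{Introduction}

Sutured Floer homology is Juh\'asz's extension \cite{Ju1} of the Ozsv\'ath--Szab\'o group $\widehat{HF}$ \cite{OSzAnn1} to balanced sutured manifolds. Many of its applications rest on the decomposition formula of \cite{Ju2}. For a decomposition
$$(M,\gamma)\stackrel{S}{\rightsquigarrow}(M',\gamma')$$
along a nice surface (see Section~\ref{sec:Decomp}), this formula exhibits $SFH(M',\gamma')$ as a direct summand of $SFH(M,\gamma)$. We denote the inclusion of the summand by $\iota$ and the projection onto it by $\pi$.

In \cite{Ni}, Ni extended the homological action of \cite{OSzAnn1} to the sutured setting, obtaining an operator $A_\zeta$ on $SFH(M,\gamma)$ for each $\zeta\in H_1(M,\partial M)$. We give a new proof of the main theorem of that paper. Coefficients are in $\mathbb Z$ throughout.

\begin{thm}[Ni]\label{thm:Decomp}
Suppose $(M,\gamma)\stackrel{S}{\rightsquigarrow}(M',\gamma')$ is a decomposition of balanced sutured manifolds, where $S$ is well-groomed or, more generally, nice. Write $i_*$ for the composite
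$$H_1(M,\partial M)\to H_1(M,\partial M\cup S)\cong H_1(M',\partial M').$$
For every $\zeta\in H_1(M,\partial M)$ we have
$$\iota\circ A_{i_*(\zeta)}=A_\zeta\circ\iota,\qquad A_{i_*(\zeta)}\circ\pi=\pi\circ A_\zeta.$$
\end{thm}

The maps $\iota$ and $\pi$ come from a map of Heegaard surfaces $p\co\Sigma'\to\Sigma$, which is two-to-one over a subsurface $P$ and matches up the holomorphic disks in the two diagrams. Like Ni, we take this construction from \cite{Ju2}. What has to be done is to compare the actions.

Ni first moves a cycle representing $\zeta$ off some of the edges of $P$, so that it can be lifted to $\Sigma'$ \cite[Lemma~2.6]{Ni}. He then compares intersection numbers case by case, using a list of the shapes in which a holomorphic disk can meet $P$ \cite[Lemma~2.5]{Ni}. Wang states the theorem for nice surfaces \cite{Wa1} and adapts the same argument to twisted coefficients \cite[Proposition~2.6]{Wa2}. Alishahi and Lipshitz \cite{AL} obtain a twisted decomposition formula from a pairing theorem in bordered-sutured Floer homology.

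Our proof needs neither the special cycle nor the case analysis. We take any cycle $\omega$ representing $\zeta$ and put $\omega'=p^{-1}(\omega)$. Then
$$\omega'\cdot c=\omega\cdot p(c)$$
for every $1$--chain $c$ in the $\alpha$--curves of $\Sigma'$. When $c$ is a whole $\alpha$--curve, this identifies the homology class of $\omega'$. When $c$ is the $\alpha$--boundary of a disk, it identifies the action of $\omega'$. Together these two statements give the theorem.

Section~\ref{sec:Action} recalls the action and proves the two elementary facts about it that we need. No lemma of \cite{Ni} is assumed. Section~\ref{sec:Decomp} recalls Juh\'asz's construction and proves Theorem~\ref{thm:Decomp}.

\section{The action and the decomposition formula}

We refer to \cite{Ju1,Ju2} for the basic notions of sutured Floer homology.

\subsection{The action of a relative cycle}\label{sec:Action}

Let $(\Sigma,\ba,\bb)$ be an admissible balanced diagram for $(M,\gamma)$. Thus $M$ is $\Sigma\times[0,1]$ with $2$--handles attached along the curves $\alpha_k\times0$ and $\beta_k\times1$, and $\gamma=\partial\Sigma\times[0,1]$. Orient the curves $\alpha_k$ arbitrarily.

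A {\it domain} $D$ is an integral combination of those regions of $\Sigma-(\ba\cup\bb)$ which miss $\partial\Sigma$. Let $\partial_\alpha D$ be the part of $\partial D$ lying in $\ba$. A domain is {\it periodic} if its boundary is a combination of whole $\alpha$-- and $\beta$--curves. For generators $\x,\y\in\mathbb T_\alpha\cap\mathbb T_\beta$, let $\mathcal D(\x,\y)$ be the set of domains connecting $\x$ to $\y$, and let $\mathcal D_1(\x,\y)$ be the finite subset of those with nonnegative multiplicities and Maslov index one. The differential of the complex $SFC(\Sigma,\ba,\bb)$ is
$$\partial\x=\sum_{\y}\ \sum_{D\in\mathcal D_1(\x,\y)}\#\Mhat(D)\,\y.$$

By a {\it cycle on} $\Sigma$ we mean an integral combination $\omega$ of oriented, properly immersed curves which are transverse to $\ba$ and $\bb$ and avoid $\ba\cap\bb$. It has a class $[\omega]\in H_1(M,\partial M)$, represented by $\omega\times t$ for any $t\in[0,1]$. Every class arises in this way. Indeed, $H_1(\Sigma,\partial\Sigma)\to H_1(M,\gamma)$ is onto because only $2$--handles are attached, and $H_1(M,\gamma)\to H_1(M,\partial M)$ is onto because $\gamma$ meets every component of $\partial M$. Following \cite{Ni}, set
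\begin{equation}\label{eq:Action}
A_\omega\x=\sum_{\y}\ \sum_{D\in\mathcal D_1(\x,\y)}\#\Mhat(D)\,(\omega\cdot\partial_\alpha D)\,\y.
\end{equation}
The weight $\omega\cdot\partial_\alpha D$ is additive in $D$, so the proof that $\partial^2=0$ also gives $\partial A_\omega+A_\omega\partial=0$; see \cite[Lemma~4.18]{OSzAnn1}. By definition, $A_\zeta$ is the map induced on homology by $A_\omega$, where $[\omega]=\zeta$.

That $A_\zeta$ is well defined is \cite[Lemma~2.4]{Ni}. Here is a shorter argument, which uses periodic domains in the manner of \cite[Section~4.2.5]{OSzAnn1}.

\begin{lem}\label{lem:WellDef}
The map induced by $A_\omega$ on homology depends only on the class of $\omega$ in $H_1(M,\partial M)/\mathrm{Tors}$.
\end{lem}
\begin{proof}
Since $A_\omega$ is linear in $\omega$, it suffices to show that it induces zero when $[\omega]$ is torsion. Let $Q$ be a periodic domain. Each of the curves $\alpha_k\times\frac12$ and $\beta_k\times\frac12$ bounds a disk made of a vertical annulus and the core of its handle. Capping off $Q\times\frac12$ with these disks gives a $2$--cycle $\widehat Q$ in the interior of $M$. It meets $\omega\times\frac14$ only in the annuli $\alpha_k\times[0,\frac12]$, so
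$$\omega\cdot\partial_\alpha Q=\pm[\omega]\cdot[\widehat Q]=0.$$

Being connected by a domain is an equivalence relation on generators. Fix a generator $\x_0$ in each class, and for $\x$ in that class put $h(\x)=\omega\cdot\partial_\alpha D$ with $D\in\mathcal D(\x_0,\x)$. Two choices of $D$ differ by a periodic domain, so $h$ is well defined, and $\omega\cdot\partial_\alpha D=h(\y)-h(\x)$ for all $D\in\mathcal D(\x,\y)$. Hence $A_\omega=H\partial-\partial H$, where $H\x=h(\x)\x$.
\end{proof}

The operator (\ref{eq:Action}) sees only the signed points at which $\omega$ crosses $\ba$. The same is true of the class $[\omega]$. To see this, let $N_k\times0$ be the thin annulus along which the handle of $\alpha_k$ is attached, and let $\tau_k$ be an arc running across $N_k$ with $\tau_k\cdot\alpha_k=1$. The arc $\tau_k\times0$ has its ends on $\partial M$ and is parallel to the cocore of the handle. Let $e_k\in H_1(M,\partial M)$ be its class.

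\begin{lem}\label{lem:Class}
For any cycle $\omega$ on $\Sigma$, we have $[\omega]=\sum_k(\omega\cdot\alpha_k)\,e_k$.
\end{lem}
\begin{proof}
Outside the annuli $N_k\times0$, the chain $\omega\times0$ lies in $\partial M$. Inside $N_k\times0$ it consists of one crossing arc for each point of $\omega\cap\alpha_k$. This arc represents $\pm e_k$, according to the sign of the point.
\end{proof}

\subsection{Decomposing along a surface}\label{sec:Decomp}

A decomposing surface $S$ is {\it nice} if it satisfies the hypotheses of \cite[Theorem~1.3]{Ju2}. That is, $S$ has no closed components, and in each component $V$ of $R(\gamma)$ the closed components of $S\cap V$ are parallel, coherently oriented, and either homologically nontrivial in $V$ or oriented as the boundary of the subsurface they enclose. It is {\it well-groomed} if each $S\cap V$ consists of parallel, coherently oriented, nonseparating closed curves or arcs. A well-groomed surface as in Theorem~\ref{thm:Decomp} is nice: nonseparating closed curves are homologically nontrivial, and a closed component of $S$ would prevent $(M',\gamma')$ from being balanced.

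We now recall how $\iota$ and $\pi$ are defined in \cite{Ju2}. A {\it surface diagram} adapted to $S$ is a balanced diagram $(\Sigma,\ba,\bb)$ for $(M,\gamma)$ together with a subsurface $P\subset\Sigma$, which has polygonal boundary and meets $\partial\Sigma$ exactly in its vertices. One requires that $\partial P=A\cup B$, where each of $A,B$ is a union of disjoint edges, that $A\cap\bb=B\cap\ba=\emptyset$, and that up to smoothing
$$S=(P\times\tfrac12)\cup(A\times[\tfrac12,1])\cup(B\times[0,\tfrac12]).$$

To form $\Sigma'$, remove $P$ from $\Sigma$ and glue in two copies of it, a copy $P_A$ along $A$ and a copy $P_B$ along $B$. The obvious map $p\co\Sigma'\to\Sigma$ is an orientation preserving immersion. Put
$$\alpha_k'=p^{-1}(\alpha_k)-P_B,\qquad\beta_k'=p^{-1}(\beta_k)-P_A.$$
Then $p$ maps a neighborhood of $\ba'$ diffeomorphically onto a neighborhood of $\ba$, and likewise for $\bb'$ and $\bb$. We orient $\alpha_k'$ so that $p(\alpha_k')=\alpha_k$.

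The diagram $(\Sigma',\ba',\bb')$ represents $(M',\gamma')$ \cite[Proposition~5.2]{Ju2}. Under this identification, the block $P\times[0,\frac12]$ below $S$ becomes $P_A\times[0,1]$, and the block $P\times[\frac12,1]$ above $S$ becomes $P_B\times[0,1]$. The surface $S$ misses the $2$--handles, so the handle of $\alpha_k'$ in $M'$ is the handle of $\alpha_k$ in $M$, with the attaching annuli identified by $p$. In particular, the classes $e_k$ and $e_k'$ of the two diagrams are represented by the same arc, and
\begin{equation}\label{eq:Cocore}
i_*(e_k)=e_k'.
\end{equation}

Let $O_P$ be the set of generators in $\mathbb T_\alpha\cap\mathbb T_\beta$ having no coordinate in $P$.

\begin{thm}[Juh\'asz]\label{thm:Ju}
Suppose $S$ is nice. After an isotopy of $S$ which does not change $(M',\gamma')$, there is a surface diagram adapted to $S$ for which $(\Sigma,\ba,\bb)$ and $(\Sigma',\ba',\bb')$ are admissible and the following hold.
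\begin{enumerate}
\item[(a)] The map $p$ induces a bijection $\mathbb T_{\alpha'}\cap\mathbb T_{\beta'}\to O_P$, and no domain connects a generator in $O_P$ with a generator outside $O_P$.
\item[(b)] For all $\x',\y'\in\mathbb T_{\alpha'}\cap\mathbb T_{\beta'}$, pushing domains forward by $p$ is a bijection $\mathcal D_1(\x',\y')\to\mathcal D_1(p(\x'),p(\y'))$, and $\#\Mhat(p(D'))=\#\Mhat(D')$.
\end{enumerate}
\end{thm}

The diagram is constructed in \cite[Sections~4 and~6]{Ju2}. Part (a) is in \cite[Section~5]{Ju2}, and part (b) is established in the proof of \cite[Proposition~7.6]{Ju2}. In (b), the moduli spaces for $\Sigma'$ carry the orientations induced from those for $\Sigma$, as in \cite[Section~2.2]{Wa2}. The isotopy of $S$ extends to an isotopy of $M$, so it does not affect $i_*$.

Define $\iota(\x')=p(\x')$. Define $\pi$ to be the inverse of $\iota$ on the span of $O_P$ and zero on all other generators. Theorem~\ref{thm:Ju} is what makes these chain maps, and the maps they induce on homology are the $\iota$ and $\pi$ of Theorem~\ref{thm:Decomp}.

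\begin{proof}[Proof of Theorem~\ref{thm:Decomp}]
Let $\omega$ be any cycle on $\Sigma$ representing $\zeta$, in general position with respect to $\partial P$. Let
$$\omega'=p^{-1}(\omega).$$
It consists of the part of $\omega$ outside $P$, together with a copy of $\omega\cap P$ in each of $P_A$ and $P_B$. Where $\omega$ crosses $\partial P$, the outside part continues into one copy and the other copy ends on $\partial\Sigma'$. So $\omega'$ is a cycle on $\Sigma'$. Since $p$ identifies a neighborhood of $\ba'$ with a neighborhood of $\ba$, preserving orientations and carrying $\omega'$ to $\omega$, we have
\begin{equation}\label{eq:Key}
\omega'\cdot c=\omega\cdot p(c)
\end{equation}
for every $1$--chain $c$ in $\ba'$ whose endpoints avoid $\omega'$.

First take $c=\alpha_k'$. By Lemma~\ref{lem:Class} and (\ref{eq:Cocore}),
$$[\omega']=\sum_k(\omega'\cdot\alpha_k')\,e_k'=\sum_k(\omega\cdot\alpha_k)\,i_*(e_k)=i_*(\zeta).$$
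Hence $A_{\omega'}$ induces $A_{i_*(\zeta)}$, by Lemma~\ref{lem:WellDef}.

Next take $c=\partial_\alpha D'$ with $D'\in\mathcal D_1(\x',\y')$. As $p(\partial_\alpha D')=\partial_\alpha\,p(D')$, the domains $D'$ and $p(D')$ have the same weight in (\ref{eq:Action}). By Theorem~\ref{thm:Ju}(b), the coefficient of $\y'$ in $A_{\omega'}\x'$ therefore equals the coefficient of $p(\y')$ in $A_\omega\,p(\x')$. By Theorem~\ref{thm:Ju}(a), $A_\omega$ preserves both the span of $O_P$ and the span of the other generators. Thus
$$\iota\circ A_{\omega'}=A_\omega\circ\iota,\qquad A_{\omega'}\circ\pi=\pi\circ A_\omega$$
on the chain level. Passing to homology proves the theorem.
\end{proof}

\begin{rem}
The proof of Theorem~\ref{thm:Ju}(b) in \cite{Ju2} uses the diagrams of Sarkar and Wang \cite{SW} and examines how their bigons and squares meet $P$. The argument in \cite{Ni} uses (b) and then returns to that analysis in order to compare the weights. Ours uses only the statement of (b), because (\ref{eq:Key}) holds for every domain in every surface diagram.
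\end{rem}

\begin{rem}
Equation (\ref{eq:Key}) holds for chains in $\bb'$ as well. So $\iota$ and $\pi$ are also chain maps for the twisted differentials, in which a domain $D$ is weighted by $T^{\omega\cdot\partial_\beta D}$ on $\Sigma$ and by $T^{\omega'\cdot\partial_\beta D}$ on $\Sigma'$. This recovers \cite[Proposition~2.6]{Wa2}. The idea of reading such weights from marked points on the attaching curves is not new; see \cite[Section~3]{OSzInt} and \cite[Section~2.3]{Wa2}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AL} A. Alishahi and R. Lipshitz, {\it Bordered Floer homology, handlebody detection, and compressing diffeomorphisms}, arXiv:2408.06619.

\bibitem{Ju1} A. Juh\'asz, {\it Holomorphic discs and sutured manifolds}, Algebr. Geom. Topol. 6 (2006), 1429--1457.

\bibitem{Ju2} A. Juh\'asz, {\it Floer homology and surface decompositions}, Geom. Topol. 12 (2008), 299--350.

\bibitem{Ni} Y. Ni, {\it Homological actions on sutured Floer homology}, Math. Res. Lett. 21 (2014), 1177--1197; arXiv:1010.2808.

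\bibitem{OSzAnn1} P. Ozsv\'ath and Z. Szab\'o, {\it Holomorphic disks and topological invariants for closed three-manifolds}, Ann. of Math. (2) 159 (2004), 1027--1158.

\bibitem{OSzInt} P. Ozsv\'ath and Z. Szab\'o, {\it Knot Floer homology and integer surgeries}, Algebr. Geom. Topol. 8 (2008), 101--153.

\bibitem{SW} S. Sarkar and Jiajun Wang, {\it An algorithm for computing some Heegaard Floer homologies}, Ann. of Math. (2) 171 (2010), 1213--1236.

\bibitem{Wa1} Joshua Wang, {\it Link Floer homology also detects split links}, arXiv:2009.09345.

\bibitem{Wa2} Joshua Wang, {\it Split link detection for $\mathfrak{sl}(P)$ link homology in characteristic $P$}, arXiv:2112.09110.

\end{thebibliography}

\end{document}
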